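\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tw}{tw}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title{Excluding a rectangular grid, almost linearly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rambaud showed that graphs with no minor of the form $T\square P_\ell$, where $T$ is a $k$-vertex tree, have $k$-treedepth bounded by a function of $k$ and $\ell$. The function given by the proof involves a $k$-fold iterated exponential. We prove the bound $O_k(\ell\log^c\ell)$, where $c$ is an absolute constant. This is optimal up to the value of $c$ for every $k\ge2$. More precisely, graphs excluding all $k$-ladders with $\ell$ columns have $k$-treedepth at most $\ell(k+\log\ell)^{O(1)}$, and some of them have $k$-treedepth $\Omega(\ell(k+\log\ell))$. Along the way, we show that graphs excluding the $k\times\ell$ grid have treewidth at most $\ell(k+\log\ell)^{O(1)}$.

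\medskip\noindent\textbf{Keywords:} graph minor, grid, ladder, $k$-treedepth, treewidth.
\end{abstract}

Excluding a path as a minor bounds treedepth, and by a theorem of Robertson and Seymour~\cite{RS}, excluding a square grid bounds treewidth. Both bounds are polynomial. The first is linear. For the second, polynomiality is due to Chekuri and Chuzhoy~\cite{CC}; up to logarithmic factors, the exponent was reduced to $9$ by Chuzhoy and Tan~\cite{CT}, and to $6$ in a recent preprint of Hajiaghayi~\cite{Haj}.

Rambaud~\cite{Ram} placed these two statements at the ends of a hierarchy. A \textbf{$(<k)$-clique-sum} of two graphs is formed by gluing them along a clique with fewer than $k$ vertices, and then possibly deleting edges of this clique. The \textbf{$k$-treedepth} $\td_k$ is the largest graph parameter that vanishes on the null graph, drops by at most one when a vertex is deleted, and satisfies $\td_k(G)\le\max\{\td_k(G_1),\td_k(G_2)\}$ whenever $G$ is a $(<k)$-clique-sum of $G_1$ and $G_2$. Thus $\td_1$ is treedepth, and $\td_k\ge\tw+1$ for all $k$. The main theorem of~\cite{Ram} identifies the obstructions to small $k$-treedepth as the Cartesian products $T\square P_\ell$ of a $k$-vertex tree and a long path. Its difficult direction says that a graph with none of these minors has $k$-treedepth at most some $f(k,\ell)$.

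The function $f$ obtained in~\cite{Ram} involves a $k$-fold iterated exponential in $\ell$. For $k=2$, the earlier argument of Huynh, Joret, Micek, Seweryn, and Wollan~\cite{HJMSW} gives $O(\ell^3)$. We know of no earlier polynomial bound for any $k\ge3$.

We determine the dependence on $\ell$ up to a polylogarithmic factor, for all $k$. Following~\cite{Ram}, a \textbf{$k$-ladder with $\ell$ columns} is a graph on $[k]\times[\ell]$ that contains all edges $(i,j)(i,j+1)$ and in which each column $[k]\times\{j\}$ induces a connected subgraph.

\begin{theorem}\label{thm:main}
There is a constant $c$ such that for all integers $k,\ell\ge2$, every graph $G$ that has no $k$-ladder with $\ell$ columns as a minor satisfies
\[\td_k(G)\le \ell\,(k+\log\ell)^c.\]
\end{theorem}

Among $k^{k-2}\ell$ columns, some $\ell$ share a spanning tree, by Cayley's formula. Since $k+\log(k^{k-2}\ell)\le(k+\log\ell)^2$, we get the following form of Rambaud's theorem.

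\begin{corollary}\label{cor:main}
Let $k,\ell\ge2$. If $G$ has no minor $T\square P_\ell$ with $T$ a tree on $k$ vertices, then
\[\td_k(G)\le k^{k-2}\,\ell\,(k+\log\ell)^{2c}.\]
\end{corollary}

In both statements the bound has to be $\Omega(\ell(k+\log\ell))$; see Proposition~\ref{prop:lower}. We do not determine the right power of $\log\ell$, nor whether the factor $k^{k-2}$ is needed.

The construction in~\cite[Section~8]{Ram} finds the $k\times\ell$ grid in $T\square P_L$ whenever $|V(T)|=2k-1$, with $L=O_k(\ell)$. Hence graphs excluding this grid have $(2k-1)$-treedepth $O_k(\ell\log^{2c}\ell)$.

Theorem~\ref{thm:main} cannot be deduced from a bound for square grids, since any such bound is at least quadratic. We therefore first prove a version of the Grid-Minor Theorem for long grids.

\begin{theorem}\label{thm:grid}
There is a constant $c_1$ such that for all integers $k,\ell\ge2$, every graph with no $k\times\ell$ grid minor has treewidth less than $\ell\,(k+\log\ell)^{c_1}$.
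\end{theorem}

This appears to be new even for $k=2$, where the best earlier bound we know is $O(\ell^2)$; see Raymond and Thilikos~\cite{RT}.

\paragraph{Outline of the paper.}
Section~\ref{sec:outline} describes the proof informally, and Section~\ref{sec:prelim} collects the tools. The lower bound is in Section~\ref{sec:lower}. Theorem~\ref{thm:grid} is proved in Section~\ref{sec:grid}, and two consequences of that section are derived in Sections~\ref{sec:bramble} and~\ref{sec:few}. Section~\ref{sec:sites} gives a certificate for large $k$-treedepth, which Section~\ref{sec:main} turns into a ladder. Section~\ref{sec:conclusion} lists two open problems.

\section{Outline of the proof}\label{sec:outline}

A graph of large treewidth contains a family of disjoint paths, almost as many as its treewidth, that run through polylogarithmically many disjoint trees. To prove Theorem~\ref{thm:grid}, we use the first trees to build many small grids. The other trees provide single paths between these grids, with little control over their ends. Once there are enough such paths, two grids can be joined by many parallel routes, each passing through few other grids. We merge groups of grids in this way for logarithmically many rounds, halving their number every few rounds. The result is a large tree of grids, and a long grid runs around its boundary.

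For Theorem~\ref{thm:main}, we show that a graph of large $k$-treedepth has a $k$-connected part, called a site, of large depth. This means that after any deletion of a few vertices, it contains a site of almost the same depth. As in~\cite{HJMSW}, we grow a ladder whose $k$ ends stay linked to the part that remains. Adding one column may cost as much depth as the treewidth, and paying this for each column would give a quadratic bound.

So we measure the local cost: it is the depth $s$ that must be spent to split the current site into two disjoint ones. If $s$ is small, then one column is cheap. If $s$ is large, then the deep sites form a bramble of order at least $s$, and Theorem~\ref{thm:grid} supplies a grid with almost $s$ columns. The ladder must then enter this grid and leave it towards a deep site. This can fail for a particular site, for instance if its attachments alternate with the ends of the ladder around a planar piece. We exclude this by deleting a few small separators before the next site is chosen.

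\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Logarithms are binary, and constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ are absolute. Throughout, $k,\ell\ge2$ and
\[\lambda=k+\log\ell.\]
We often identify an induced subgraph with its vertex set. A \textbf{separation} of $H$ is a pair $(A,B)$ with $A\cup B=V(H)$ and no edge between $A\setminus B$ and $B\setminus A$. Its \textbf{order} is $|A\cap B|$. An \textbf{$(A,B)$-path} meets $A$ exactly in its first vertex and $B$ exactly in its last. We use Menger's theorem freely, including its augmenting form: if there are $k$ disjoint $(A,B)$-paths, then they can be chosen so that their ends include those of any given smaller family of disjoint $(A,B)$-paths~\cite[Section~3.3]{Die}.

\subsection{Treewidth and well-linked sets}

A \textbf{path-of-sets system} of length $r$ and width $w$ consists of disjoint connected subgraphs $C_1,\dots,C_r$, disjoint $w$-sets $A_i,B_i\subseteq V(C_i)$, and $w$ paths from $B_i$ to $A_{i+1}$ for each $i<r$. All these paths are disjoint, and their interiors avoid every $C_j$. Moreover, any $A\subseteq A_i$ and $B\subseteq B_i$ of equal size are joined by $|A|$ disjoint paths in $C_i$.

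\begin{theorem}[{\cite[Theorems~1.1 and~2.3]{CT}, building on~\cite{CC}}]\label{thm:CT}
There is a constant $c_0$ such that the following hold for all integers $g,r,w,t\ge2$.
\begin{enumerate}[label=(\alph*),nosep]
\item Every graph of treewidth at least $g^{c_0}$ has a $g\times g$ grid minor.
\item If $t/\log^{c_0}t>c_0wr^{48}$, then every graph of treewidth at least $t$ has a subgraph of maximum degree at most $3$ containing a path-of-sets system of length $r$ and width $w$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Section~6]{Ram}, after~\cite{Cyg}}]\label{thm:lean}
Every graph has a tree decomposition of adhesion less than $k$ in which any two $k$-subsets of the same bag are joined by $k$ disjoint paths of the graph.
\end{theorem}

\begin{lemma}\label{lem:inter}
Let $\tw(H)<t$, and let $\mathcal F$ be a nonempty family of connected subgraphs of $H$, no three of which share a vertex. Then the intersection graph of $\mathcal F$ has treewidth less than $2t$, and so has fewer than $2t|\mathcal F|$ edges.
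\end{lemma}
\begin{proof}
Replace each bag by the set of members of $\mathcal F$ that meet it.
\end{proof}

A set $S$ is \textbf{well-linked} in $H$ if every separation $(A,B)$ of $H$ has order at least $\min\{|A\cap S|,|B\cap S|\}$. In that case $\tw(H)\ge|S|/3-1$, because some separation of order at most $\tw(H)+1$ has at least a third of $S$ on each side. For a separation $(A,B)$ of $H$, the \textbf{torso on $B$} is $H[B]$ with $A\cap B$ made into a clique. The next lemma is the separation form of the main property of nice pairs in~\cite[Section~5]{Ram}.

\begin{lemma}\label{lem:shift}
Let $(A,B)$ be a separation of $H$ such that $S=A\cap B$ is well-linked in $H[A]$. For every separation $(C,D)$ of $H$, the torso on $B$ has a separation $(C',D')$ of order at most $|C\cap D|$ with $C\cap B\subseteq C'$ and $D\cap B\subseteq D'$.
\end{lemma}
\begin{proof}
By symmetry, assume $|C\cap S|\le|C\cap D\cap A|$. Take $C'=C\cap B$ and $D'=(D\cap B)\cup S$. Then $C'\cap D'=((C\cap D)\setminus A)\cup(C\cap S)$.
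\end{proof}

\subsection{Attaching a set to a grid}

An \textbf{$a\times b$ grid in $H$} is a minor model $\Sigma$ of the grid with $a$ rows and $b$ columns. Its branch sets are \textbf{cells}, and its rows and columns are regarded as unions of cells. For a set $X$ of fewer than $\min\{a,b\}$ vertices, let $\Sigma(X)$ be the union of the rows and columns disjoint from $X$. This set is nonempty and connected. A set $Z$ is \textbf{$n$-linked} to $\Sigma$ in $H$ if $H-X$ contains a path from $Z$ to $\Sigma(X)$ whenever $|X|<n$.

The following counting argument will be used twice.

\begin{lemma}\label{lem:exit}
Let $P_1,\dots,P_n$ be disjoint paths in a graph. For $j\in J$, let $C_j,S_j,Y_j$ be vertex sets such that $|S_j|<n$, $N(C_j)\subseteq S_j\cup Y_j$, and each path starts in $C_j\cup S_j$ and ends outside $C_j$. Suppose that no vertex is in three of the sets $Y_j$, and that each $C_j$ meets at most $x$ of them. Then $|J|\le n(x+2)$.
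\end{lemma}
\begin{proof}
On each path, the first vertex outside $C_j$ lies in $S_j\cup Y_j$. So on some path it is a vertex $y_j\in Y_j$. If $|J|>n(x+2)$, then one path serves $x+3$ indices. Among these, choose $j$ with $y_j$ last. At least $x+1$ indices $i$ have $y_i$ strictly before $y_j$, and hence in $C_j$, a contradiction.
\end{proof}

The next lemma is a rectangular variant of a result of Marx, Seymour, and Wollan~\cite{MSW}.

\begin{lemma}\label{lem:root}
Let $I\subseteq[a]$ have size $n\ge1$. Let $\Sigma$ be a grid in $H$ with at least $2a$ rows and at least $9n^3b$ columns, and let $Z$ be disjoint from $\Sigma$ and $n$-linked to it. Then $H-Z$ contains an $a\times b$ grid in which the first cells of the rows in $I$ are matched by edges to $n$ distinct vertices of $Z$. It is obtained from a subgrid of $\Sigma$ by enlarging cells of its first column.
\end{lemma}
\begin{proof}
Call the first $5n^3$ columns the margin. After it, take $4n^2$ disjoint blocks of $b$ consecutive columns, and let $Y_j$ consist of the first $a$ rows of block $j$. Fix $j$. For $i\in I$, choose a vertex $t_i$ in the cell of row $i$ just left of $Y_j$, with a neighbor in the next cell of this row. If $H-Y_j$ has $n$ disjoint $(Z,\{t_i:i\in I\})$-paths, then we add them, without their first vertices, to the first cells of $Y_j$, and we are done.

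So assume that for every $j$, a set $S_j$ of fewer than $n$ vertices meets all such paths. Let $C_j$ be the set of vertices reachable from $Z$ in $H-Y_j-S_j$. The set $S_j$ misses some row $i\in I$, some column of the margin, and some row below row $a$. Through these, $t_i$ is connected in $H-Y_j-S_j$ to every column disjoint from $S_j\cup Y_j$. So $C_j$ meets no such column, and therefore meets fewer than $n$ of the sets $Y_{j'}$.

At least $n$ columns of the margin avoid all the $S_j$. Since $Z$ is $n$-linked to $\Sigma$, there are $n$ disjoint paths from $Z$ to the union of these columns. Lemma~\ref{lem:exit} gives $4n^2\le n(n+1)$, a contradiction.
\end{proof}

\section{The bound cannot be linear in $\ell$}\label{sec:lower}

The standard examples for treewidth apply here, since $\td_k\ge\tw+1$.

\begin{proposition}\label{prop:lower}
For all $k,\ell\ge2$, some graph of treewidth $\Omega(\ell(k+\log\ell))$ has no $k$-ladder with $\ell$ columns as a minor.
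\end{proposition}
\begin{proof}
Such a ladder has $k\ell$ vertices and contains $\lfloor\ell/2\rfloor$ disjoint cycles. The graph $K_{k\ell-1}$ has treewidth $k\ell-2$. For large $p$, there are graphs of treewidth $\Omega(p\log p)$ without $p$ disjoint cycles, namely expanders of logarithmic girth; see~\cite{RST,GHOR}. Take the better of the two examples.
\end{proof}

\section{Finding a long grid}\label{sec:grid}

In this section we prove Theorem~\ref{thm:grid}. An \textbf{$(n,r)$-loom} is the union of disjoint trees $T_1,\dots,T_r$ of maximum degree at most $3$, called \textbf{layers}, and $n$ disjoint paths, called \textbf{threads}. Each thread has the form $v_1\dots v_r$ with $v_j\in V(T_j)$.

\begin{proposition}\label{prop:loom}
There are integers $n\le\ell\lambda^{O(1)}$ and $3\le r\le\lambda^{O(1)}$ such that every $(n,r)$-loom has a $k\times\ell$ grid minor.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:grid} from Proposition~\ref{prop:loom}]
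By Theorem~\ref{thm:CT}(b), treewidth $\ell\lambda^{O(1)}$ gives a path-of-sets system of length $2r$ and width $2n$ in a subgraph of maximum degree at most $3$. For odd $i$, take $2n$ disjoint $(A_i,B_i)$-paths in $C_i$, and a minimal subtree of $C_i$ containing them. Contracting these paths would give a tree in which every leaf is a contracted path. A tree has more leaves than vertices of degree at least $3$, so at least $n$ of the paths would get degree at most $2$. Contract just $n$ such paths; the resulting tree is a layer. The paths of the system and the even-numbered subgraphs $C_i$ link the contracted vertices of consecutive layers. This gives an $(n,r)$-loom as a minor.
\end{proof}

We need two standard facts. Results like the second go back to~\cite{FJTW}; we give a proof to make the dependence on $h$ explicit.

\begin{lemma}\label{lem:blocks}
Let $D\ge2$, and let some vertices of a tree of maximum degree at most $3$ be marked. There are disjoint subtrees, each with between $D$ and $2D-1$ marked vertices, that cover all but fewer than $D$ marked vertices.
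\end{lemma}
\begin{proof}
Root the tree at a leaf. Repeatedly remove a minimal subtree that consists of a vertex and all its descendants and has at least $D$ marked vertices.
\end{proof}

\begin{lemma}\label{lem:small}
There is a constant $C$ such that the following holds for $h,n\ge2$ and $\delta\ge Ch^2\log^3n$. Every nonnull graph with at most $n$ vertices, and at least $\delta$ times as many edges as vertices, contains a subdivision of $K_h$ with at most $\delta$ vertices.
\end{lemma}
\begin{proof}
Let $\eps=1/\log n$. Choose a subgraph $J$, with $v$ vertices say, maximizing $\gamma=|E(J)|/v^{1+\eps}$. Then $\gamma\ge\delta/2$, and $J$ has minimum degree at least $\gamma$. Suppose $S\subseteq V(J)$ has closed neighborhood $N[S]$ of size at most $2v/3$. Every edge lies within $N[S]$ or avoids $S$, so
\[v^{1+\eps}\le |N[S]|\,(2v/3)^\eps+(v-|S|)v^\eps .\]
Thus $|N[S]|\ge(1+\eps/3)|S|$.

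Let $|X|\le\eps\gamma/12$. A ball of positive radius in $J-X$ has at least $\gamma/2$ vertices. Hence it grows by a factor $1+\eps/6$ at each step, until its closed neighborhood in $J$ has more than $2v/3$ vertices. Two such neighborhoods meet outside $X$. So $J-X$ has diameter $O(\log^2n)$. Now choose $h$ branch vertices and join the pairs one by one, by shortest paths avoiding the other vertices already used. This uses $O(h^2\log^2n)$ vertices, which is at most $\eps\delta/24\le\eps\gamma/12$ for large $C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loom}]
The integer $n$ is chosen at the end. Put
\begin{gather*}
\kappa=4k^2,\qquad z=\kappa\lceil2\log n+2\rceil,\qquad \eps=1/(200\log n),\\
K=\lceil80\kappa/\eps\rceil,\qquad R=\lceil10z/\eps\rceil,\qquad w=zK+20\kappa R,\qquad g=KR .
\end{gather*}
These values satisfy
\begin{equation}\label{eq:loss}
2w+zK+K\le\eps KR.
\end{equation}
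By Theorem~\ref{thm:CT}(a), there is $h=g^{O(1)}$ such that treewidth at least $h/2-1$ forces a $9g^4\times9g^4$ grid. Let $D=4\lceil Ch^2\log^3(2n)\rceil$ and $r=D+w\lceil100\log n\rceil$. All these integers are at most $(k\log n)^{O(1)}$. We show that an $(n,r)$-loom has a $k\times\ell$ grid minor provided that
\begin{equation}\label{eq:n}
n\ge1600D^3R\,\ell .
\end{equation}
This suffices: for a large constant $c'$, the integer $n=\lceil\ell\lambda^{c'}\rceil$ has $\log n\le(c'+1)\lambda$ and so satisfies~\eqref{eq:n}.

\step{Step 1: many small grids.}
In each of the first $D$ layers, mark the vertices of the threads and apply Lemma~\ref{lem:blocks}. Call the resulting subtrees blocks. There are at most $n$ blocks, and at least $D(n-D)$ incidences between blocks and threads.

We choose disjoint groups of threads greedily. Suppose that at most $n/(8D)$ threads have been used. Ignore them, and ignore all blocks meeting them. This removes at most $Dn/4$ incidences, so at least $Dn/2$ remain. By Lemma~\ref{lem:small}, the remaining incidence graph contains a subdivision of $K_h$ with at most $D$ vertices. The next group consists of all threads meeting a block of this subdivision. It has at most $2D^2$ threads. We therefore obtain $N\ge n/(16D^3)$ groups.

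For a group, let $J$ be the union of the blocks of its subdivision and the first $D+1$ vertices of each of its threads, with the thread edges between them. Let $Z=V(J)\cap V(T_{D+1})$. The graphs $J$ of different groups are disjoint. Lemma~\ref{lem:inter} gives $\tw(J-Z)\ge h/2-1$, as for the grid-like minors of Reed and Wood~\cite{RW}. So $J-Z$ contains a $9g^4\times9g^4$ grid $\Sigma$.

We claim that $Z$ is $g$-linked to $\Sigma$ in $J$. Otherwise, for some $X$ with $|X|<g$, the component $F$ of $J-X$ containing $\Sigma(X)$ avoids $Z$. Every thread meeting $F$ then meets $X$. Let $V_j$ be the set of thread vertices in $F\cap T_j$, so that $|V_j|<g$. Take the path of bags $V_j\cup V_{j+1}$, and attach to it a width-one decomposition of each forest $F\cap T_j$, with $V_j$ added to all its bags. This shows $\tw(F)\le2g$. But $F$ contains $8g^3$ consecutive columns of $\Sigma$, a contradiction.

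By Lemma~\ref{lem:root}, after transposing and contracting cells, we have $N$ disjoint $g\times g$ grids within the first $D$ layers. Call them \textbf{nodes}. Each vertex in the top row of a node is adjacent to the vertex in $T_{D+1}$ of its own thread.

\step{Step 2: a large tree of nodes.}
Split the top row of each node into $R$ intervals of $K$ vertices, called \textbf{ports}. The \textbf{square} of a port is the $K\times K$ subgrid that has this port as top row. The \textbf{body} of a node consists of its last $g-K\ge2k$ rows. A \textbf{link} is a set of $\kappa$ disjoint paths between the top rows of two bodies, internally disjoint from all bodies, whose ends in each body lie below one port. We construct disjoint links, ending below distinct ports, that form a forest on the nodes. The components of this forest are called \textbf{classes}.

Initially there are no links, all ports are \textbf{open}, and the $KRN$ threads attached to ports are \textbf{live}. Closing a port kills its threads. A class is \textbf{alive} if it has a live thread. Let $\theta=0.99$ and $N_i=\theta^iN$. After round $i$, the following will hold:
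\begin{enumerate}[label=(\roman*),nosep]
\item at most $N_i$ classes are alive;
\item a class with $y$ nodes has at most $R\theta^iy$ open ports;
\item at least $(1-i\eps)KRN_i$ threads are live.
\end{enumerate}
They hold for $i=0$. Suppose they hold for $i$, and that $N_i\ge100$. The next round uses the next $w$ layers, and has three parts.

\emph{Making contacts.} Process the $w$ layers in order. If at some point at most $N_{i+1}$ classes are alive, go directly to the third part. Otherwise, in the current layer, mark the vertex of one live thread from each alive class. Lemma~\ref{lem:blocks} gives at least $(N_{i+1}-1)/3$ disjoint paths, each between two marked vertices. On each path, take the last vertex that is on a live thread of the class of its first end, and keep the subpath from there to the next vertex on a live thread. Each subpath joins two different classes, and different subpaths start in different classes. So at least $(N_{i+1}-1)/6\ge N_i/7$ of them form a forest on the classes. Extend each subpath of this forest back along its two threads to their ports, and kill these two threads. The resulting paths are called \textbf{contacts}.

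A contact runs through the current layer without meeting any other live thread, and does not enter later layers. Hence all contacts ever made are disjoint.

\emph{Making links.} We now make $\lceil N_i/100\rceil$ links, one at a time, closing at most $z$ ports for each. Call a contact of this round usable if it joins open ports of currently different classes. Suppose that $x<N_i/100$ links have been made in this round. The contacts of one layer formed a forest, so at most $x$ of them now lie within a class. At most $xzK$ contacts of the round have an end in a closed port. So the number of usable contacts is at least
\[w(N_i/7-x)-xzK>2\kappa RN_i .\]
Regard them as the edges of a multigraph on the open ports. By (ii), there are at most $RN_i$ open ports.

We use the greedy spanner construction~\cite{ADDJS}, repeated as in~\cite{Kou}. Remove, $\kappa$ times in succession, a maximal set of edges containing no cycle of length at most $2\log n+2$. Each such set has fewer than $2RN_i$ edges; otherwise it would contain a subgraph of minimum degree at least $3$ on at most $n$ vertices, and hence a cycle that short. So some edge $pp'$ is left. By maximality, each removed set contains a path from $p$ to $p'$ with at most $2\log n+2$ vertices. These $\kappa$ edge-disjoint paths visit at most $z$ ports.

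Orient the paths from $p$ to $p'$. At each inner port, equally many of their contacts enter and leave. Join the entering ones to the leaving ones, in any pairing, by disjoint paths in the square of this port; these exist by Menger's theorem. Following the contacts from $p$, we get $\kappa$ disjoint paths to $p'$. Extend them straight down through the squares of $p$ and $p'$ to form a link, which merges two classes. Close all the visited ports. Since a square is used only at the moment its port is closed, the links are disjoint.

\emph{Closing ports.} Now (i) holds for $i+1$. In a class with $u$ open ports, keep open the $\lfloor\theta u\rfloor$ ports with the most live threads, and close the others. This gives (ii). A class with $\tau$ live threads keeps at least $\theta\tau-K$ of them. The first two parts killed at most $(2w+zK)N_i$ threads. So the number of live threads is at least
\[\theta\big((1-i\eps)KR-2w-zK\big)N_i-KN_{i+1},\]
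and (iii) follows from~\eqref{eq:loss}.

Stop at the first $i$ with $N_i<100$. Then $i\le100\log n$, so there were enough layers, and some thread is still live by (iii). By (ii) and~\eqref{eq:n}, its class has at least $1/(R\theta^i)\ge N/(100R)\ge\ell$ nodes.

\step{Step 3: going around the tree.}
Consider this class. By the Erd\H os--Szekeres theorem, each link contains $2k$ paths whose ends appear in the same order, or in opposite orders, in its two bodies. Keep only these. In a body with $e$ links, number the links from left to right, and let $t^a_1,\dots,t^a_{2k}$ be the ends of link $a$, from left to right. An arc of depth $x$ goes down a column to row $x$ of the body, along this row, and up a column. For $i\in[k]$, join $t^a_{2k+1-i}$ to $t^{a+1}_i$ by an arc of depth $i$ for each $a<e$, and join $t^1_i$ to $t^e_{2k+1-i}$ by an outer arc of depth $2k+1-i$. All these arcs are disjoint.

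The arcs of index $i$ form a cycle together with paths $i$ and $2k+1-i$ of every link. These $k$ cycles are disjoint, and they traverse the outer arcs of the bodies in the same cyclic order. Both facts follow by adding the nodes of the tree one leaf at a time. In each body, rows $k+1,\dots,2k$ of the column of $t^1_k$ form a path that crosses the $k$ outer arcs in order. The cycles and these paths contain the $k\times\ell$ grid as a minor.
\end{proof}

\section{Finding a grid that follows a bramble}\label{sec:bramble}

By a \textbf{bramble} in $H$ we mean a family $\cB$ of pairwise intersecting connected subgraphs. Its \textbf{order} is the minimum size of a set meeting all its members. If $|X|$ is less than the order, then the members avoiding $X$ lie in a single component of $H-X$, denoted by $\beta(X)$. We need the grid of Theorem~\ref{thm:grid} to lie where a given bramble does. For square grids, statements of this kind originate in~\cite{RST}.

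\begin{lemma}\label{lem:follow}
There is a constant $c_2$ such that the following holds for $a,b\ge2$. If $H$ has a bramble of order at least $b(a+\log b)^{c_2}$, then $H$ contains a grid $\Sigma$ with at least $a$ rows and at least $\max\{a,b\}$ columns such that $\Sigma(X)\subseteq\beta(X)$ whenever $|X|<a$.
\end{lemma}
\begin{proof}
Let $Z$ be a smallest set meeting all members. For $|X|<|Z|$, the set $X\cup(Z\cap\beta(X))$ also meets all members, so
\begin{equation}\label{eq:Z}
|Z\setminus\beta(X)|\le|X|.
\end{equation}
In particular, $Z$ is well-linked in $H$. Let $H'$ be a minimal induced subgraph containing $Z$ in which $Z$ is well-linked. As $\tw(H')\ge|Z|/3-1$, Theorem~\ref{thm:grid} gives a grid $\Sigma$ in $H'$ with $4a$ rows and $\max\{b,300a^5\}$ columns, if $c_2$ is large enough. It suffices to show that $Z$ is $2a$-linked to $\Sigma$ in $H'$. Indeed, for $|X|<a$, there is then by~\eqref{eq:Z} a path from $Z$ to $\Sigma(X)$ that avoids $X\cup(Z\setminus\beta(X))$.

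Suppose otherwise. Choose $X$ of minimum size $x<2a$ such that the component $F$ of $H'-X$ containing $\Sigma(X)$ avoids $Z$. We have $x\ge1$, since otherwise $F$ could be deleted. Let $\Sigma_0$ consist of $144a^4$ consecutive columns of $\Sigma$ avoiding $X$. Then $X$ is $x$-linked to $\Sigma_0$ in $H'[F\cup X]$, since a set witnessing the contrary would contradict the minimality of $X$. By Lemma~\ref{lem:root}, $F$ contains an $x\times(x+1)$ grid whose first column is matched to $X$. Let $v$ be a vertex of its last column.

The set $X$ is well-linked in $H'[F\cup X]-v$. To see this, let $(A,B)$ be a separation of order less than $x$. One of the first $x$ columns avoids $A\cap B$, and lies in $B\setminus A$, say. The rows join $A\cap X$ to this column disjointly, so $|A\cap X|\le|A\cap B|$.

Now take any separation of $H'-v$. Apply Lemma~\ref{lem:shift} to get a separation of the torso on $V(H')\setminus F$, and add $F$ to a side containing the clique $X$. We obtain a separation of $H'$ of no larger order, in which neither side has lost a vertex of $Z$. Hence $Z$ is well-linked in $H'-v$, contradicting the choice of $H'$.
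\end{proof}

\section{Finding a subgraph that meets few paths}\label{sec:few}

The \textbf{span} of a subgraph $F$ on a path $Q$ that it meets is the shortest subpath of $Q$ containing $V(F)\cap V(Q)$. Making spans disjoint is the step of~\cite[Section~4]{Ram} that causes the iterated exponential. We carry it out with a quasi-polynomial bound. This is enough, because only the logarithm of the bound will matter. We use the following theorem of Alon~\cite{Alon}: if a finite family of unions of $\kappa$ closed intervals of the line has no $m+1$ disjoint members, then some $2\kappa^2m$ points meet all its members. Put
\[\psi(\kappa,m,t)=2(2\kappa^2m+1)^{\kappa^2\lceil\log 4t\rceil}+\kappa .\]

\begin{lemma}\label{lem:span}
Let $\tw(G)<t$, and let $Q_1,\dots,Q_\kappa$ be disjoint paths in $G$. Let $\mathcal F$ be a family of at least $\psi(\kappa,m,t)$ disjoint connected subgraphs, each meeting every $Q_i$. Then there are subpaths $Q'_i\subseteq Q_i$, and $m$ members of $\mathcal F$ that meet every $Q_i'$ and have disjoint spans on every $Q'_i$.
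\end{lemma}
\begin{proof}
Suppose not. Let $p=2\kappa^2m$, $h=\kappa\lceil\log4t\rceil$, and $\pi=(p+1)^{\kappa h}$. A box is a product $V(Q'_1)\times\dots\times V(Q'_\kappa)$, where $Q_i'$ is a subpath of $Q_i$. A subgraph meets the box if it meets every factor.

Given a box, Alon's theorem provides at most $p$ vertices of its factors such that each member of $\mathcal F$ meeting the box has one of them in one of its spans. Call these vertices breakpoints. Deleting them cuts the factors into subpaths. The products of these subpaths are the children of the box, and there are at most $(p+1)^\kappa$ of them. A member that meets the box and avoids its breakpoints meets at least two children.

Start from $V(Q_1)\times\dots\times V(Q_\kappa)$ and construct $h$ generations of children. This uses at most $\pi$ breakpoints in all. Deleting all of them cuts the paths $Q_i$ into at most $\pi+\kappa$ pieces. Choose $\pi+\kappa$ members of $\mathcal F$ that avoid all breakpoints. Each meets at least $2^h$ boxes of the last generation. These boxes are disjoint, and a product of pieces that intersects one of them is contained in it. So each chosen member meets at least $2^{h/\kappa}\ge4t$ pieces. The intersection graph of the chosen members and the pieces has at most $2(\pi+\kappa)$ vertices and at least $4t(\pi+\kappa)$ edges. This contradicts Lemma~\ref{lem:inter}.
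\end{proof}

In the outcome of Lemma~\ref{lem:span}, the $m$ subgraphs stay disjoint when their spans are added to them. Each can therefore be contracted to a connected graph on $\kappa$ vertices, one for each of its spans.

\begin{lemma}\label{lem:few}
There are integers $\rho$ and $M$, with $\rho,\log M\le\lambda^{O(1)}$, such that the following holds. Let $G$ have no $k\times\ell$ grid minor, and let $\mathcal Q$ be a nonempty family of disjoint paths in $G$. Among any $M|\mathcal Q|^\rho$ disjoint connected subgraphs of $G$, one meets fewer than $\rho$ paths of $\mathcal Q$.
\end{lemma}
\begin{proof}
Take $n,r$ from Proposition~\ref{prop:loom}, and let $t=\lceil\ell\lambda^{c_1}\rceil$, $\rho=r^2$, and $M=\psi(\rho,\rho^\rho2^rn,t)$. If the statement fails, then $M$ of the subgraphs meet the same $\rho$ paths. Apply Lemma~\ref{lem:span} and contract as above. Some $2^rn$ of the resulting connected graphs on $[\rho]$ share a spanning tree. This tree has a path on $r$ vertices, or it has $r$ leaves. In the first case, $G$ has an $(n,r)$-loom as a minor.

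In the second case, let $Q'_1,\dots,Q'_r$ be the paths corresponding to $r$ leaves, and contract the rest of each copy of the tree to a single vertex, its hub. Start with $2^rn$ trivial paths, one at each hub. For $j=1,\dots,r$, pair up the hubs at which the current paths end, consecutively in the order of their neighbors on $Q'_j$. For each pair $u,u'$, discard the path ending at $u'$, and extend the path ending at $u$ through $Q'_j$ to $u'$. At the end, $n$ disjoint paths remain, each meeting $Q'_1,\dots,Q'_r$ in this order, in one subpath each. Again $G$ has an $(n,r)$-loom as a minor. Both cases contradict Proposition~\ref{prop:loom}.
\end{proof}

\section{Sites}\label{sec:sites}

This section replaces large $k$-treedepth by a certificate, in the spirit of tangles, that refers only to induced subgraphs.

An \textbf{anchor} in $H$ is a set $W$ of $3k$ vertices such that no separation of order less than $k$ has at least $k$ vertices of $W$ on each side. For each such separation, $W$ \textbf{points to} the unique side containing at least $k$ of its vertices. Two anchors \textbf{agree} in $H$ if they always point to the same side. They are then joined by $k$ disjoint paths. Anchors and agreement are preserved when passing from a subgraph of $H$ to $H$.

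An anchor $W$ lies in one component of $H$. Indeed, if a component $C$ meets $W$ and $|W\setminus C|\ge k$, then adding $k-1$ vertices of $W\setminus C$ to the first side of $(C,V(H)\setminus C)$ violates the definition. Anchors that agree lie in the same component, and they are agreeing anchors of that component.

A \textbf{site} of $G$ is a pair $\sigma=(F,W)$, where $F$ is a connected induced subgraph and $W$ is an anchor in $F$. We write $(F',W')\preceq(F,W)$, and say that the first site is \textbf{below} the second, if $F'\subseteq F$ and $W,W'$ agree in $F$. This relation is transitive. Words such as ``disjoint'' and ``avoids'' refer to the graph $F$ of a site.

Every site has depth at least $0$. A site $\sigma$ has depth at least $d+1$ if every clique of at most $k$ vertices, the empty one included, is avoided by some site below $\sigma$ of depth at least $d$. The \textbf{depth} $d(\sigma)$ is the largest such value. Deleting vertices one at a time gives:
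\begin{equation}\label{eq:avoid}
\text{if $|X|\le d(\sigma)$, then some $\sigma'\preceq\sigma$ avoids $X$ and has $d(\sigma')\ge d(\sigma)-|X|$.}
\end{equation}
Larger cliques are included only for the induction in the next proof.

\begin{lemma}\label{lem:site}
If $d\ge0$ is an integer and $\td_k(G)\ge k(d+3)$, then $G$ has a site of depth at least $d$.
\end{lemma}
\begin{proof}
We use induction on $|V(G)|$. A tree decomposition of adhesion less than $k$ has a bag of size at least $\td_k(G)$. So by Theorem~\ref{thm:lean}, $G$ has an anchor $W$.

Suppose first that all anchors of $G$ agree. Let $\sigma$ consist of $W$ and its component. Every site is below $\sigma$. If $d\ge1$ and $Q$ is a nonempty clique of size at most $k$, then $\td_k(G-Q)\ge k(d+2)$, so $G-Q$ has a site of depth at least $d-1$. Hence $d(\sigma)\ge d$.

Suppose now that anchors $W_1,W_2$ disagree. Choose a separation $(A,B)$ of minimum order such that $W_1$ points to $A$ and $W_2$ points to $B$, and let $S=A\cap B$. We claim that $S$ is well-linked in $G[A]$. Otherwise $G[A]$ has a separation $(C,D)$ with $|C\cap D|<\min\{|C\cap S|,|D\cap S|\}$. Since $|A\cap W_1|>2k$, we may assume $|C\cap W_1|\ge k$. Then $(C,D\cup B)$ has order $|C\cap D|+|S\setminus D|<|S|$, contradicting the choice of $(A,B)$. Likewise $S$ is well-linked in $G[B]$.

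The graph $G$ is a $(<k)$-clique-sum of the two torsos, which both have fewer vertices. So one of them, say the torso $G^*$ on $B$, has a site of depth at least $d$. For a site $(F,W')$ of $G^*$, put $F^+=G[V(F)\cup(A\setminus B)]$ if $F$ meets $S$, and $F^+=F$ otherwise. In the first case $F$ is a torso of $F^+$. Moreover $S\cap V(F)$ is well-linked in $G[A]-(S\setminus V(F))$, as one sees by adding the deleted vertices to both sides of a separation. By Lemma~\ref{lem:shift}, anchors and agreement in $F$ therefore persist in $F^+$. Define the lift of $(F,W')$ as $W'$ together with its component in $F^+$. Lifts are sites of $G$, and lifting preserves $\preceq$.

Let $Q$ be a clique of $G$ of size at most $k$. If $Q\subseteq B$, then the lift of a site avoiding $Q$ avoids $Q$. Otherwise $Q\subseteq A$, and the lift of a site avoiding the clique $S$ of $G^*$ avoids $Q$. By induction on the depth, lifting does not decrease depth. This proves the lemma.
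\end{proof}

\section{Graphs excluding all $k$-ladders with $\ell$ columns have almost linear $k$-treedepth}\label{sec:main}

Throughout this section, $G$ has no $k$-ladder with $\ell$ columns as a minor. In particular it has no $k\times\ell$ grid minor. By Theorem~\ref{thm:grid}, we may fix $t=\max\{k,\lceil\ell\lambda^{c_1}\rceil\}$, so that $\tw(G)<t$.

A \textbf{position} is a triple $(H,U,\sigma)$, where $H$ is an induced subgraph of $G$, $U$ is a set of $k$ vertices of $H$, and $\sigma=(F,W)$ is a site with $F\subseteq H$, subject to the following condition: whenever $(A,B)$ is a separation of $H$ of order less than $k$ with $U\subseteq A$, the anchor $W$ points to $A$. Replacing $\sigma$ by a site below it gives another position.

A position $(H,U,\sigma)$ \textbf{advances by $L$ columns} to a position $(H',U',\sigma')$ if $H'\subseteq H$ and $H-V(H')$ contains a model of a $k$-ladder with $L$ columns such that
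\begin{itemize}[nosep]
\item each branch set of its first column contains one vertex of $U$, and
\item the branch sets of its last column are matched by edges to $U'$.
\end{itemize}
The ladders of consecutive advances concatenate into one ladder.

\subsection{Adding one column}

\begin{lemma}\label{lem:one}
Let $(H,U,\sigma)$ be a position. Suppose that there are at least $k+k^2\psi(k,\ell,t)$ disjoint sites below $\sigma$, all of depth at least $d\ge k$. Then the position advances by one column to a position whose site has depth at least $d-k$.
\end{lemma}
\begin{proof}
Discard the at most $k$ sites that meet $U$. We claim that for one of the others, $(F,W)$ say, $U$ lies in one component of $H-F$.

Suppose not. The set $U$ is joined to the anchor of $\sigma$ by $k$ disjoint paths, so it lies in one component of $H$. There are $u,u'\in U$ and $\psi(k,\ell,t)$ sites whose graphs $F_1,F_2,\dots$ each separate $u$ from $u'$. Number them in the order in which a fixed path from $u$ to $u'$ first visits them. For $i<j$, the graph $F_i$ lies in the component of $u$ in $H-F_j$. So the path visits $F_j$ after its last visit to $F_i$, and $F_j$ lies in the component of $u'$ in $H-F_i$. Hence each $F_j$ separates the earlier graphs from the later ones. The anchors of the first and last site agree in $H$, so there are $k$ disjoint paths meeting every $F_j$. Apply Lemma~\ref{lem:span} with $m=\ell$. By the separation property, the spans appear on each subpath in the order of their indices or in its reverse. This gives a $k$-ladder with $\ell$ columns as a minor, a contradiction. The claim follows.

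Call a separation $(A,B)$ of $F$ reached if it has order less than $k$, $W$ points to $B$, and $A\cap B$ is the set of last vertices of a family of disjoint $(U,B)$-paths in $H$. For instance, $(\emptyset,V(F))$ is reached. Choose a reached separation with $B$ minimal. As $|B\cap W|\ge k$, there are $k$ disjoint $(U,B)$-paths in $H$. By the augmenting form of Menger's theorem, we may choose them so that their set $U'$ of last vertices contains $A\cap B$.

No separation $(C,D)$ of $G[B]$ of order less than $k$ has $U'\subseteq C$ and $|D\cap W|\ge k$. Otherwise, take one of minimum order. There are $|C\cap D|$ disjoint $(U',D)$-paths in $G[B]$, and they show that $(A\cup C,D)$ is reached. But $D\ne B$, since $U'\not\subseteq D$. This contradicts the choice of $B$.

By~\eqref{eq:avoid}, some $\sigma'=(F',W')\preceq(F,W)$ of depth at least $d-k$ avoids $U'$. Since $W'$ points to $B$, we have $F'\subseteq B\setminus A$. Let $(C,D)$ be a separation of $G[B]$ of order less than $k$ with $U'\subseteq C$. By the previous paragraph, $W$ points to the first side of $(A\cup C,D)$, and hence so does $W'$. Thus $(G[B],U',\sigma')$ is a position. Finally, one component of $H-B$ contains $U$, and so contains the $k$ paths without their last vertices. Partition it into $k$ connected sets, one for each path. These sets form the new column.
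\end{proof}

\subsection{Adding many columns}

For a site $\sigma$, let $\cB_x(\sigma)$ be the family of graphs of the sites below $\sigma$ of depth at least $d(\sigma)-x$. Let $s(\sigma)$ be the least $x\ge1$ such that $x=t$ or $\cB_x(\sigma)$ has two disjoint members. If $d(\sigma)\ge t$, then $\cB_{s(\sigma)}(\sigma)$ does have two disjoint members. Otherwise, by the Helly property of subtrees, a bag of size at most $t$ would meet all members of $\cB_t(\sigma)$, contrary to~\eqref{eq:avoid}.

Take $\rho,M$ from Lemma~\ref{lem:few}, and put
\begin{gather*}
x_0=k^3+k,\qquad m=2\rho+k(2x_0+2)+1,\qquad q=2m(k+x_0),\\
a=(km+1)q,\qquad b(L)=2q+m(L+k).
\end{gather*}
Let $\mu$ be the least integer such that $2^\mu\ge k+k^2\psi(k,\ell,t)$ and $2^\mu\ge M(4a\,b(t))^\rho$, and let $\Lambda=2\mu+1$. Then $m,q,a,\Lambda\le\lambda^{O(1)}$.

A site $\sigma$, with $d=d(\sigma)$ and $s=s(\sigma)$, is \textbf{stable} if $d\ge(\Lambda+1)t$ and every $\sigma'\preceq\sigma$ of depth at least $d-\Lambda s$ has $s(\sigma')\le2s$. For a stable site, splitting $\mu$ times in succession shows that
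\begin{equation}\label{eq:branch}
\parbox{0.85\textwidth}{below every $\sigma_1\preceq\sigma$ of depth at least $d-s$, there are $2^\mu$ disjoint sites of depth at least $d-\Lambda s\ge t$.}
\end{equation}

\begin{lemma}\label{lem:many}
There is a constant $c_3\ge1$ such that the following holds. Let $(H,U,\sigma)$ be a position with $\sigma$ stable, and let $d=d(\sigma)$ and $s=s(\sigma)$. If $L$ is a positive integer with $s\ge L\lambda^{c_3}$, then the position advances by $L$ columns to a position whose site has depth at least $d-\Lambda s$.
\end{lemma}
\begin{proof}
Let $b=b(L)$ and $b_0=9(km)^3b$. Since $L\le s\le t$, a large enough constant $c_3$ ensures
\[s\ge q+b_0(2a+\log b_0)^{c_2}.\]
The family $\cB=\cB_{s-1}(\sigma)$ is a bramble in $H$, of order at least $s$ by~\eqref{eq:avoid}. Applying~\eqref{eq:avoid} to $C\cap D$ also gives the following.
\begin{equation}\label{eq:point}
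\parbox{0.85\textwidth}{Let $(F',W')\preceq\sigma$ have depth at least $d-s+k$, and let $(C,D)$ be a separation of order less than $k$ of a subgraph containing $F'$. If $W'$ points to $C$, then $C\setminus D$ contains a member of $\cB$.}
\end{equation}

\step{Step 1: giving each vertex of $U$ many exits.}
We use the tree-growing argument of~\cite{BRST,LS}. Call a separation $(A,B)$ of $H$ good if $B\setminus A$ contains a member of $\cB$. Call it tight if it is good and no good separation $(A',B')$ with $A\subseteq A'$ and $B'\subseteq B$ has smaller order. By~\eqref{eq:point} and the definition of a position, $(U,V(H))$ is tight.

Consider the tight separations $(A,B)$ for which $A$ contains disjoint connected sets $R_u\ni u$, for $u\in U$, that cover $A\cap B$ and each contain between $1$ and $m$ of its vertices. Choose one of maximum order, and subject to this with $B$ minimal. We claim that its order is $km$.

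Otherwise $|R_u\cap B|<m$ for some $u$. By tightness, a vertex of $R_u\cap B$ has a neighbor $v\in B\setminus A$. The separation $(A\cup\{v\},B)$ is good, since its order is less than $s$, and it is not tight, by maximality. So there is a good separation $(A',B')$ of order at most $|A\cap B|$ with $A\cup\{v\}\subseteq A'$ and $B'\subseteq B$. Necessarily $B'\ne B$. Since $(A,B)$ is tight, $(A',B')$ is tight and has the same order, and $H[B\cap A']$ contains $|A\cap B|$ disjoint paths from $A\cap B$ to $A'\cap B'$. Extending the sets $R_u$ along these paths contradicts the minimality of $B$. This proves the claim.

Put $S=A\cap B$ and $H^\circ=H[B\setminus A]$. The members of $\cB$ avoiding $S$ lie in $H^\circ$, where they form a bramble of order at least $s-km$. From now on $\beta$ refers to this bramble of $H^\circ$.

\step{Step 2: the grid.}
Lemma~\ref{lem:follow} gives a grid $\Sigma_0$ in $H^\circ$, with at least $2a$ rows and $b_0$ columns, such that $\Sigma_0(X)\subseteq\beta(X)$ for $|X|<2a$. The set $S$ is $km$-linked to $\Sigma_0$ in $H[B]$. Indeed, suppose $|X|<km$ and the component $C$ of $H[B]-X$ containing $\Sigma_0(X)$ avoids $S$. Then $(V(H)\setminus C,C\cup X)$ is good, which contradicts tightness.

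By Lemma~\ref{lem:root}, $H^\circ$ contains an $a\times b$ grid $\Sigma$ in which the first cells of rows $q,2q,\dots,kmq$ are matched to $S$. Shrink the cells, keeping these adjacencies, until each is spanned by a tree with at most four leaves. Then $\Sigma$ is partitioned into a family $\mathcal Q$ of at most $4ab$ paths, each inside a cell. Every row of $\Sigma$ meets at least $b-1\ge q$ columns of $\Sigma_0$, so
\begin{equation}\label{eq:follow}
\Sigma(X)\subseteq\beta(X)\quad\text{for all $X\subseteq V(H^\circ)$ with $|X|<q$.}
\end{equation}

Partition the $km$ matched rows into sets $I_1,\dots,I_m$, each containing one row matched to each $R_u$. Leave out the first $q$ and the last $q$ columns, and divide the others into $m$ \textbf{rooms} of $L+k$ consecutive columns. Let $Y_j$ be the union of room $j$ and the parts of the rows in $I_j$ to its left. No vertex lies in three of the sets $Y_j$. Put $H_j=H^\circ-Y_j$.

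The cells outside $Y_j$ form $k+2$ subgrids, called the \textbf{sectors} of $j$. There are $k+1$ to the left of the room and one to its right. Each has at least $q-1$ rows and at least $q$ columns. For a sector $\Delta$, choose $3k$ of its rows, and in each a vertex with a neighbor in the adjacent cell of the room in the same row. Let $W_\Delta$ be the set of these vertices. For a separation $(C,D)$ of $H_j$ of order less than $k$, fewer than $k$ vertices of $W_\Delta$ lie outside the connected set $\Delta(C\cap D)$. Hence $W_\Delta$ is an anchor in $H_j$, and it points to the side containing $\Delta(C\cap D)$.

Let $U'$ be any $k$-subset of $W_\Delta$. Then $A\cup Y_j$ contains a ladder with $L$ columns from $U$ to $U'$, as required for an advance. To build it, go from $U$ through the sets $R_u$, and along the rows of $I_j$ across the first $L$ columns of the room. In the last $k$ columns of the room, join these rows to the rows of $U'$ by disjoint paths of cells, using Menger's theorem. If $\Delta$ is the right sector, then the first $L$ columns of the room form the ladder. Otherwise, return to $U'$ along its own rows. No row of $I_j$ lies between two of these, so they form the ladder with the segments of the first $L$ columns between them.

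It is therefore enough to find an index $j$, and a site in $H_j$ of depth at least $d-\Lambda s$, whose anchor agrees in $H_j$ with $W_\Delta$ for some sector $\Delta$ of $j$.

\step{Step 3: choosing the site.}
For each $j$, and each two sectors of $j$ whose anchors disagree in $H_j$, choose a separation $(C,D)$ witnessing this. Let $X_j$ be the union of the sets $C\cap D$. Then $|X_j|\le\binom{k+2}2(k-1)\le k^3$. Let $X=S\cup X_1\cup\dots\cup X_m$.

By~\eqref{eq:avoid}, some $(F_1,W_1)\preceq\sigma$ avoids $X$ and has depth at least $d-|X|\ge d-s+k$. Since $F_1\in\cB$, it lies in $H^\circ-X$. By~\eqref{eq:branch} and Lemma~\ref{lem:few}, some $(F_2,W_2)\preceq(F_1,W_1)$ of depth at least $d-\Lambda s$ meets fewer than $\rho$ paths of $\mathcal Q$, and so fewer than $\rho$ cells. The set $J$ of indices $j$ with $F_2\cap Y_j=\emptyset$ thus satisfies
\begin{equation}\label{eq:J}
|J|\ge m-2\rho>k(2x_0+2).
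\end{equation}
Suppose for a contradiction that for every $j\in J$, the anchor $W_2$ agrees in $H_j$ with no $W_\Delta$.

Fix $j\in J$, and let $D_j$ be the component of $H_j-X_j$ containing $F_2$. By the choice of $X_j$, the anchors of the sectors with $\Delta(X_j)\subseteq D_j$ agree with one another. So $H_j$ has a separation $(A_j,B_j)$ of order less than $k$ such that $W_2$ points to $A_j$ and all these anchors point to $B_j$. If there is no such sector, take $(V(H_j),\emptyset)$. Put
\[S_j=A_j\cap B_j,\qquad C_j=D_j\setminus(B_j\cup X).\]
In $H^\circ-X$, all neighbors of $C_j$ lie in $S_j\cup Y_j$. Also, $C_j$ avoids $\Delta(X_j\cup S_j)$ for every sector $\Delta$ of $j$. So if a vertex of $\Sigma$ is in $C_j$, then both its row and its column meet $X_j\cup S_j$. As $|X_j\cup S_j|\le x_0$, the set $C_j$ meets at most $2x_0$ of the sets $Y_i$.

The depth of $(F_2,W_2)$ is at least $t\ge km$, so some $(F_3,W_3)\preceq(F_2,W_2)$ avoids all the $S_j$. Since $W_3$ points to $A_j$, we have $F_3\subseteq C_j$ for all $j\in J$. Let $E$ be the union of those among the last $q$ columns of $\Sigma$ that avoid $X$ and all the $S_j$. There are at least $q/2\ge k$ such columns. They are columns of every right sector, so $E$ avoids every $C_j$.

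There are $k$ disjoint $(F_3,E)$-paths in $H^\circ-X$. Otherwise this graph has a separation $(C,D)$ of order less than $k$ with $F_3\subseteq C$ and $E\subseteq D$. Then $W_3$ points to $C$, and hence so does $W_1$. Let $X'=(X\setminus S)\cup(C\cap D)$, so $|X'|<q$. By~\eqref{eq:point}, $\beta(X')\subseteq C\setminus D$. But some column in $E$ avoids $X'$, and lies in $\beta(X')$ by~\eqref{eq:follow}, which is impossible.

Lemma~\ref{lem:exit}, applied to these paths in $H^\circ-X$, now gives $|J|\le k(2x_0+2)$. This contradicts~\eqref{eq:J} and proves the lemma.
\end{proof}

We can now finish the proof of the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Gamma=2\lambda^{c_3}$. Consider a position $(H,U,\sigma)$ with $d(\sigma)\ge(2\Lambda+1)t$. Choose $\sigma_0\preceq\sigma$ maximizing $d(\sigma_0)+\Lambda s(\sigma_0)$, and let $s=s(\sigma_0)$. Then $d(\sigma_0)\ge d(\sigma)-\Lambda s\ge(\Lambda+1)t$, and $\sigma_0$ is stable by maximality. Let $L=\lceil s/\Gamma\rceil$. If $L=1$, apply~\eqref{eq:branch} and Lemma~\ref{lem:one} to $(H,U,\sigma_0)$. Otherwise $s\ge L\lambda^{c_3}$, and we apply Lemma~\ref{lem:many}. In both cases the position advances by $L$ columns, and the depth drops by at most
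\[2\Lambda s+k\le(2\Lambda+k)\Gamma L.\]

Let $\sigma=(F,W)$ be any site of $G$, and let $U$ be a $k$-subset of $W$. Then $(G,U,\sigma)$ is a position. Advance from it as long as the depth is at least $(2\Lambda+1)t$. In total, fewer than $\ell$ columns are built. Therefore
\[d(\sigma)<(2\Lambda+1)t+(2\Lambda+k)\Gamma\ell\le\ell\lambda^{O(1)}.\]
By Lemma~\ref{lem:site}, $\td_k(G)\le\ell\lambda^{O(1)}$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For fixed $k\ge2$, the best function in Rambaud's theorem lies between $\Omega(\ell\log\ell)$ and $O_k(\ell\log^{2c}\ell)$. Our exponent is large, and we have not tried to optimize it. Several logarithmic factors are already lost in Theorem~\ref{thm:CT}(b), so matching the lower bound would require a different starting point.

\begin{problem}
Do graphs with no $k$-ladder with $\ell$ columns as a minor have $k$-treedepth $O_k(\ell\log\ell)$?
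\end{problem}

The only superpolynomial dependence on $k$ in Corollary~\ref{cor:main} comes from the pigeonhole argument that makes all columns equal.

\begin{problem}
Can the factor $k^{k-2}$ in Corollary~\ref{cor:main} be replaced by a polynomial in $k$?
\end{problem}

\end{document}
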